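# Negative Coefficients in the Superpolynomials of Torus Knots with Rectangular Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherednik's positivity conjecture for the DAHA superpolynomials colored by rectangular Young diagrams is disproved. It fails for every torus knot $T(m,n)$ with $m>n\ge3$ and every rectangle whose two sides are large enough. The proof uses special cases of the contour integral representation of the rectangular Macdonald functions.

## 1 Introduction

Chern–Simons theory attaches to a knot and a Young diagram $\lambda$ the colored HOMFLY polynomial. Knot homology suggests that it is a specialization of a polynomial with one more variable, the superpolynomial, whose coefficients are dimensions of vector spaces [DGR]. For the torus knots $T(m,n)$, a candidate was constructed from Macdonald polynomials by Aganagic and Shakirov [AS], and from the double affine Hecke algebra (DAHA) by Cherednik [C1]. We denote it by $H_\lambda(q,t,a)$. For the trefoil colored by one box,
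$$H_\square(q,t,a)=1+qt+aq .$$

Cherednik found negative coefficients for non-rectangular diagrams, and conjectured that there are none when $\lambda$ is a rectangle [C1, C2]. The conjecture was later extended to all algebraic knots [CD]. Gorsky, Gukov and Stošić proposed a homology theory for rectangular colors which would explain it [GGS]. Similar positivity has been observed for rectangular colors of other knots [KM].

The existence and the duality of $H_\lambda$, conjectured at the same time, were proved by Gorsky and Neguţ [GN]. Positivity for one box follows from their work and Mellit's proof of the rational shuffle conjecture [Me]. For one row, Hogancamp and Mellit computed the colored homology of torus knots by a positive recursion [HM]. For rectangles with several rows and columns, the evidence known to us consists of computations with small diagrams.

In this article we show that the conjecture is false. **For all coprime $m>n\ge3$, the polynomial $H_\lambda(q,t,0)$ has a negative coefficient as soon as both sides of the rectangle $\lambda$ are large enough.** We also show that no other definition of the superpolynomial can restore positivity while keeping the expected specializations.

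One of our tools is the integral formula of Awata, Odake and Shiraishi [AOS]. It expresses the Macdonald function of an $r\times s$ rectangle as an $r$-fold contour integral of a bosonic vertex operator. The knot then enters only through a potential, and the color only through the number of variables and one exponent. This lets us compute the second derivatives of $\log H_\lambda$ at $q=t=1$ as polynomials in $r$ and $s$. If the coefficients were non-negative, these derivatives would form a covariance matrix. We find that the matrix is indefinite.

The expansion at $t=q$ used below is an instance of the genus expansion of colored HOMFLY polynomials studied in [MMS]. Its leading coefficients are the disk and annulus amplitudes of [BEM]. We derive what we need directly.

Section 2 collects the known facts and states the conjecture. In section 3 we compute the second derivative along $t=q$ and prove an inequality between its coefficients. In section 4 we determine the remaining derivatives and prove the main theorem. Section 5 contains some remarks and open cases.

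## 2 Brief Review of the Superpolynomials

### 2.1 *Notation and the integral formula for a rectangle*

We follow [Mac] for symmetric functions. The power sums, Schur functions and Macdonald functions are $p_d$, $s_\lambda$ and $P_\lambda$. The conjugate of $\lambda$ is $\lambda'$, and $\kappa(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$. The rectangle with $r$ rows of length $s$ is $(s^r)$. We write $F\doteq G$ if $F=\pm q^{c}t^{c'}G$ for some rational numbers $c,c'$.

For $y=(y_1,\dots,y_r)$ put
$$\Pi(x,y)=\exp\Big(\sum_{d\ge1}\frac{1-t^d}{1-q^d}\,\frac{p_d(x)p_d(y)}{d}\Big),\qquad 
\Delta(y)=\prod_{i\ne j}\frac{(y_i/y_j;q)_\infty}{(ty_i/y_j;q)_\infty},$$
and let $\mathrm{CT}$ denote the constant term in $y$. In [AOS] every $P_\lambda$ is built by alternately adding a rectangle and integrating against $\Pi\Delta$. One such step gives the following.

**Theorem 2.1** [AOS]. *There is a constant $C\neq0$, independent of $x$, such that*
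$$P_{(s^r)}(x;q,t)=C\cdot \mathrm{CT}\big[(y_1\cdots y_r)^{-s}\,\Delta(y)\,\Pi(x,y)\big]. \tag{2.1}$$
*For $t=q$ we have $P_\lambda=s_\lambda$, $\Delta(y)=\prod_{i\ne j}(1-y_i/y_j)$ and $C=1/r!$.*

### 2.2 *The DAHA superpolynomial*

Fix coprime integers $m>n\ge2$. The DAHA of type $A_{N-1}$ is defined over $\mathbf Z[q^{\pm1/2N},t^{\pm1/2}]$ and acts on Laurent polynomials in $X$. We use three standard facts [C3].

* Each element acts as a finite sum $\sum_w c_w(X)\,w$ over the extended affine Weyl group. The denominators of the $c_w$ are products of factors $1-q^jX_\alpha$, where $\alpha$ is a root.
* The symmetric Laurent polynomials are the common $t^{1/2}$-eigenvectors of $T_1,\dots,T_{N-1}$. Multiplication by a symmetric Laurent polynomial commutes with these generators.
* A matrix in $SL_2(\mathbf Z)$ with first column $(m,n)$ lifts to an automorphism $\gamma$ of the DAHA which fixes $T_1,\dots,T_{N-1}$.

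The DAHA–Jones polynomial of $T(m,n)$ is
$$JD^N_\lambda(q,t)=\frac{\big(\gamma(P_\lambda(X))\cdot1\big)(t^{-\rho})}{P_\lambda(t^{-\rho})}, \tag{2.2}$$
where $\rho$ is half the sum of the positive roots.

**Theorem 2.2** [C1, C2, CD, GN]. *There are $H_\lambda(q,t,a)\in\mathbf Z[q^{\pm1},t^{\pm1},a]$, not divisible by $a$, with the following properties.*

(i) $H_\lambda(q,t,-t^N)\doteq JD^N_\lambda(q,t)$ *for all large $N$.*

(ii) $H_\lambda(q,t,a)\doteq H_{\lambda'}(t^{-1},q^{-1},a)$.

(iii) $H_{(s^r)}(1,t,a)\doteq H_{(1^r)}(1,t,a)^s$.

(iv) *At $t=q$ one obtains the reduced colored HOMFLY polynomial. By the Rosso–Jones formula* [RJ, LZ], *this means*
$$H_\lambda(q,q,-q^N)\doteq\sum_\nu c_\lambda^\nu\,q^{-\frac mn\kappa(\nu)}\,\frac{s_\nu(1,q,\dots,q^{N-1})}{s_\lambda(1,q,\dots,q^{N-1})},$$
*where $\sum_\nu c^\nu_\lambda s_\nu$ is the image of $s_\lambda$ under $p_d\mapsto p_{nd}$.*

The conventions are those in which the trefoil has $H_\square=1+qt+aq$. From now on we write $H_\lambda(q,t)=H_\lambda(q,t,0)$. By (ii) and (iii),
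$$H_{(s^r)}(q,1)\doteq H_{(s)}(q,1)^r,\qquad H_{(s^r)}(1,t)\doteq H_{(r)}(t^{-1},1)^s . \tag{2.3}$$
The value $H_\square(1,1)$ is the rational Catalan number [GN]. Hence $H_{(s^r)}(1,1)=\pm H_\square(1,1)^{rs}\neq0$.

**Conjecture 2.3 (Cherednik's positivity conjecture)** [C1, C2]. *If $\lambda$ is a rectangle, all coefficients of $H_\lambda(q,t,a)$ are non-negative.*

### 2.3 *The variance of a polynomial*

For a Laurent polynomial $G(q,t)$ with $G(1,1)\ne0$, define the quadratic form
$$Q_G(\xi,\eta)=\frac{d^2}{d\tau^2}\log G(e^{\tau\xi},e^{\tau\eta})\Big|_{\tau=0}.$$
It is additive under products of polynomials, and it vanishes on monomials.

**Proposition 2.4.** *If $G$ has non-negative coefficients, then $Q_G(\xi,\eta)\ge0$ for all real $\xi,\eta$.*

*Proof.* Choose a monomial $q^It^J$ of $G$ with probability proportional to its coefficient. Then $Q_G(\xi,\eta)$ is the variance of $\xi I+\eta J$. *Q.E.D.*

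We abbreviate $Q_{H_\lambda}$ to $Q_\lambda$.

## 3 Integral Representation of the Colored HOMFLY Polynomial

In this section $t=q=e^{-\hbar}$, and $\varsigma(u)=e^{u/2}-e^{-u/2}$. We put $S=m+n$ and
$$W_d=\frac1{dS}\binom{dS}{dn},\qquad w_d=\frac{W_d}{W_1^d},\qquad w_{11}=\frac{mnS}{2}. \tag{3.1}$$

### 3.1 *Bosonization of the knot*

Let $\mathrm{ev}$ be the specialization $p_j\mapsto1/\varsigma(j\hbar)$, that is, $x=(q^{1/2},q^{3/2},\dots)$. Let $\mathcal K$ be the operator $s_\nu\mapsto q^{-\frac mn\kappa(\nu)}s_\nu$. Define a linear functional on symmetric functions by
$$\mathcal L(p_{d_1}\cdots p_{d_l})=\mathrm{ev}\,\mathcal K(p_{nd_1}\cdots p_{nd_l}).$$

Take $\lambda$ to be a rectangle, and let $N\to\infty$ in theorem 2.2 (iv), in the $q$-adic topology. The left side tends to $H_\lambda(q,q)\neq0$. The right side also has a non-zero limit, as (3.8) below shows. Therefore
$$H_\lambda(q,q)\doteq\frac{\mathcal L(s_\lambda)}{\mathrm{ev}(s_\lambda)},\qquad \mathrm{ev}(s_\lambda)\doteq\prod_{b\in\lambda}\frac1{\varsigma(h(b)\hbar)}, \tag{3.2}$$
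where $h(b)$ is the hook length of the box $b$.

Apply $\mathcal L$ in the variables $x$ to (2.1). We obtain
$$\mathcal L(s_{(s^r)})=\frac1{r!}\,\mathrm{CT}\big[(y_1\cdots y_r)^{-s}\Delta(y)\,Z(y)\big],\qquad Z(y)=\mathcal L\big(\Pi(x,y)\big). \tag{3.3}$$

**Proposition 3.1.** *There is a constant $w'$, depending only on $m$ and $n$, such that*
$$\log Z\Big(\frac{\hbar y}{W_1}\Big)=p_1+\hbar\,\frac{w_2}{2}p_2+\hbar^2\Big(\frac{w_3}{3}p_3+\frac{w_{11}}2p_1^2+w'p_1\Big)+O(\hbar^3), \tag{3.4}$$
*where $p_d=p_d(y)$.*

*Proof.* Since $\mathcal K1=1$, we have
$$\mathcal L(p_{d_1}\cdots p_{d_l})=\mathrm{ev}(E_{d_1}\cdots E_{d_l}1),\qquad E_d=\mathcal Kp_{nd}\mathcal K^{-1}.$$

By the Murnaghan–Nakayama rule, multiplication by $p_j$ moves one of the fermions at the positions $\nu_i-i+\frac12$ from a position $x$ to $x+j$. This increases $\kappa$ by $j(x+j/2)$. Hence $E_d$ performs the same move, with $j=nd$ and the extra weight $e^{md\hbar(x+j/2)}$. It is the operator $\mathcal E_{-nd}(md\hbar)$ of [OP]. By the boson–fermion correspondence [DJKM, OP], $E_d$ is the coefficient of $z^{nd}$ in
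$$\frac1{\varsigma(u)}\exp\Big(\sum_{j\ge1}\frac{\varsigma(ju)}{j}p_jz^j\Big)\exp\Big(\sum_{j\ge1}\varsigma(ju)z^{-j}\frac{\partial}{\partial p_j}\Big),\qquad u=md\hbar .$$

Normal ordering now shows that $\mathcal L(p_{d_1}\cdots p_{d_l})$ is the coefficient of $\prod_az_a^{nd_a}$ in
$$\prod_{a}f_{d_a}(z_a)\prod_{a<b}(1+g_{ab}),$$
where
$$f_d(z)=\frac1{\varsigma(md\hbar)}\exp\Big(\sum_{j\ge1}\frac{\varsigma(jmd\hbar)}{\varsigma(j\hbar)}\frac{z^j}j\Big)=\frac{(1-z)^{-md}+O(\hbar^2)}{md\,\hbar},$$
$$g_{ab}=\exp\Big(\sum_{j\ge1}\frac{\varsigma(jmd_a\hbar)\varsigma(jmd_b\hbar)}{j}\Big(\frac{z_b}{z_a}\Big)^j\Big)-1=m^2d_ad_b\hbar^2\sum_{j\ge1}j\Big(\frac{z_b}{z_a}\Big)^j+O(\hbar^4).$$
Only finitely many terms contribute to this coefficient.

Expand the product over $a<b$ as a sum over graphs on $\{1,\dots,l\}$, and let $C(d_1,\dots,d_l)$ be the contribution of the connected graphs. These are the cumulants of $\mathcal L$, so
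$$\log Z(y)=\sum_{l\ge1}\frac1{l!}\sum_{d_1,\dots,d_l}C(d_1,\dots,d_l)\prod_a\frac{p_{d_a}(y)}{d_a}.$$
A connected graph has at least $l-1$ edges. Hence $C(d_1,\dots,d_l)\in\hbar^{l-2}\,\mathbf C[[\hbar^2]]$.

After the substitution $y\to\hbar y/W_1$, the term $(d_1,\dots,d_l)$ has order $\hbar^{\,l-2+\sum d_a}$. Only the terms $(1)$, $(2)$, $(3)$ and $(1,1)$ survive modulo $\hbar^3$. For $l=1$,
$$\hbar\,C(d)=\frac1{md}\binom{dS-1}{dn}+O(\hbar^2)=W_d+O(\hbar^2).$$
The $O(\hbar^2)$ term for $d=1$ defines $w'$.

For $l=2$, put $c_j=\binom{m+j-1}{j}$, with $c_j=0$ for $j<0$. Then
$$C(1,1)=\sum_{j\ge1}j\,c_{n+j}c_{n-j}+O(\hbar^2).$$
Let $u_j=(n+j)(S-j)\,c_{n+j}c_{n-j}$. The relation $(j+1)c_{j+1}=(m+j)c_j$ gives $u_j-u_{j+1}=2mj\,c_{n+j}c_{n-j}$. The sum therefore equals $u_0/2m=nSc_n^2/2m$. Since $W_1=c_n/m$, this is $w_{11}W_1^2$. *Q.E.D.*

### 3.2 *The variance on the line $t=q$*

Define two numbers, depending only on the knot, by
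$$A=\frac23w_3-w_2^2+\frac1{36},\qquad B=w_{11}+\frac12w_2^2-\frac23w_3+\frac7{72}, \tag{3.5}$$
and put $v=Q_\square(1,1)$.

**Theorem 3.2.** *For all $r,s\ge1$,*
$$Q_{(s^r)}(1,1)=rs\,\big[A(s-r)^2+B(rs-1)+v\big]. \tag{3.6}$$

*Proof.* Put $k=rs$ and $\delta=s-r$. For a polynomial $f$ in the $p_d(y)$, define
$$\langle f\rangle=\frac{\mathrm{CT}[\,f\,\omega\,]}{\mathrm{CT}[\,\omega\,]},\qquad \omega=(y_1\cdots y_r)^{-s}\Delta(y)\,e^{p_1}.$$
By (2.1), $\mathrm{CT}[\omega]$ is $r!$ times the value of $s_{(s^r)}$ at $p_d=\delta_{d,1}$. This is $r!/\prod_bh(b)\ne0$.

We first compute some averages from the loop equations
$$\mathrm{CT}\Big[\sum_iy_i\frac{\partial}{\partial y_i}\big(y_i^jf\omega\big)\Big]=0,\qquad j\ge0.$$
We have $y_i\,\partial_{y_i}\log\Delta=\sum_{l\ne i}(y_i+y_l)/(y_i-y_l)$. For $j\geq1$, summing against $y_i^j$ gives
$$\sum_iy_i^{j+1}\partial_{y_i}\log\Delta=(r-j)p_j+\sum_{a=1}^{j-1}p_ap_{j-a}.$$
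So for homogeneous $f$ and $j\ge1$ the loop equations read
$$\langle p_1f\rangle=(k-\deg f)\langle f\rangle,$$
$$\langle p_{j+1}f\rangle=\Big\langle\Big(\delta p_j-\sum_{a=1}^{j-1}p_ap_{j-a}\Big)f-\sum_{b\ge1}b\,p_{b+j}\frac{\partial f}{\partial p_b}\Big\rangle .$$
They give, in turn,
$$\langle p_1\rangle=k,\quad \langle p_1^2\rangle=k(k-1),\quad\langle p_2\rangle=\delta k,\quad\langle p_3\rangle=\delta^2k-k(k-1),$$
$$\langle p_2^2\rangle-\langle p_2\rangle^2=-4\delta^2k+2k(k-1). \tag{3.7}$$

Only the part of $Z$ of degree $k$ contributes to (3.3). Rescaling $y$ and using proposition 3.1, we obtain
$$\mathcal L(s_{(s^r)})=\frac{(W_1/\hbar)^k}{\prod_bh(b)}\Big\langle\exp\Big(\hbar\frac{w_2}2p_2+\hbar^2\Big(\frac{w_3}3p_3+\frac{w_{11}}2p_1^2+w'p_1\Big)+O(\hbar^3)\Big)\Big\rangle. \tag{3.8}$$

By (3.2), $Q_{(s^r)}(1,1)$ is twice the coefficient of $\hbar^2$ in the logarithm of $\mathcal L(s_{(s^r)})\prod_b\varsigma(h(b)\hbar)$. Since $\log(\varsigma(u)/u)=u^2/24+O(u^4)$,
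$$Q_{(s^r)}(1,1)=\frac23w_3\langle p_3\rangle+w_{11}\langle p_1^2\rangle+2w'\langle p_1\rangle+\frac{w_2^2}4\big(\langle p_2^2\rangle-\langle p_2\rangle^2\big)+\frac1{12}\sum_bh(b)^2 .$$
For the rectangle,
$$\sum_bh(b)^2=k\Big(\frac{\delta^2}3+\frac76(k-1)+1\Big).$$
Substituting this and (3.7) gives $k\,[A\delta^2+B(k-1)+2w'+\frac1{12}]$. The case $r=s=1$ identifies the constant term with $v$. *Q.E.D.*

### 3.3 *An inequality between $A$ and $B$*

**Proposition 3.3.** *If $m>n\ge3$, then $B>4A$.*

*Proof.* By (3.5),
$$B-4A=w_{11}+\frac92w_2^2-\frac{10}3w_3-\frac1{72}. \tag{3.9}$$

For $(m,n)=(4,3)$ we have $W_1=5$, $W_2=429/2$ and $W_3=41990/3$. Thus $w_2=429/50$, $w_3=8398/75$ and $w_{11}=42$, and
$$A=\frac{1988}{1875},\qquad B=\frac{7981}{1875},\qquad B-4A=\frac{29}{1875}. \tag{3.10}$$

In all other cases $m\ge5$ and $n\ge3$. We use Stirling's formula in the form
$$x!=\sqrt{2\pi x}\,(x/e)^xe^{\mu(x)},\qquad 0<\mu(x)-\frac1{12x}+\frac1{360x^3}<\frac1{1260x^5}.$$
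Put $K^2=2\pi mnS$ and $\varepsilon_d=\mu(dm)+\mu(dn)-\mu(dS)$. Then
$$w_d=d^{-3/2}K^{d-1}e^{d\varepsilon_1-\varepsilon_d},\qquad w_{11}=\frac{K^2}{4\pi}.$$
With $g_2=4\varepsilon_1-2\varepsilon_2$ and $g_3=3\varepsilon_1-\varepsilon_3$, equation (3.9) becomes
$$B-4A+\frac1{72}=K^2\Big(\frac1{4\pi}+\frac9{16}e^{g_2}-\frac{10}{9\sqrt3}e^{g_3}\Big). \tag{3.11}$$

Let $\eta_j=m^{-j}+n^{-j}-S^{-j}$. Then
$$\varepsilon_d=\frac{\eta_1}{12d}-\frac{\eta_3}{360d^3}+\rho_d,\qquad |\rho_d|\le\frac{3^{-5}+5^{-5}}{1260\,d^5}<\frac{3.6\cdot10^{-6}}{d^5}.$$
The quantity $\eta_1$ decreases in $m$ and in $n$, so $\eta_1\le49/120$. Also $0<\eta_3<3^{-3}+5^{-3}<0.0451$. It follows that
$$g_2=\frac{\eta_1}4-\frac{\eta_3}{96}+4\rho_1-2\rho_2<0.103,$$
$$g_3-\frac89g_2=\frac{\eta_3}{972}-\frac59\rho_1+\frac{16}9\rho_2-\rho_3<5\cdot10^{-5}.$$

We have $\frac{10}{9\sqrt3}\,e^{5\cdot10^{-5}}<c:=0.641533$. So the bracket in (3.11) exceeds $\phi(g_2)$, where
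$$\phi(g)=\frac1{4\pi}+\frac9{16}e^g-c\,e^{8g/9}.$$
For $g\le0.103$ we have $\frac9{16}e^{g/9}<0.569<\frac89c$, so $\phi$ is decreasing there. Therefore
$$\phi(g_2)>\phi(0.103)>0.079577+0.623526-0.703042>6\cdot10^{-5}.$$
Finally $K^2\ge240\pi>750$. The right side of (3.11) is thus larger than $0.045$, which exceeds $1/72$. *Q.E.D.*

## 4 Failure of Positivity

Theorem 3.2 gives $Q_{(s^r)}$ in the direction $(1,1)$. By (2.3), its values in the directions $(1,0)$ and $(0,1)$ are determined by the one-row colors. We treat these first.

### 4.1 *One-row colors*

Put
$$A_s=Q_{(s)}(1,0),\qquad \Gamma_s=q\partial_q\,t\partial_t\log H_{(s)}(q,t)\big|_{q=t=1}.$$

**Proposition 4.1.** *There are constants $a_1,a_2$, depending only on $m$ and $n$, such that for all $s\geq1$*
$$A_s=As^3+a_2s^2+a_1s. \tag{4.1}$$

*Proof.* By (2.3), $Q_{(s)}(0,1)=sA_1$. Hence $Q_{(s)}(1,1)=A_s+2\Gamma_s+sA_1$. By theorem 3.2, the left side is a cubic polynomial in $s$ with leading coefficient $A$ and no constant term. It is therefore enough to prove
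$$\Gamma_s=s(2-s)\,\Gamma_1+\binom s2\Gamma_2. \tag{4.2}$$

Fix $s$, take $N$ large and $0<t<1$, and put $q=e^\epsilon$. Formula (2.1) with $r=1$ says that $P_{(s)}$ is proportional to
$$\sum_{|\mu|=s}z_\mu^{-1}\prod_i\frac{1-t^{\mu_i}}{1-q^{\mu_i}}\;p_\mu ,$$
where $z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$. The term $p_\mu$ has a pole of order $\ell(\mu)$ at $\epsilon=0$. So, up to a scalar which cancels in (2.2), $P_{(s)}$ equals
$$p_1^s+\epsilon\,s(s-1)\,\chi\,p_2p_1^{s-2}+O(\epsilon^2),\qquad \chi=-\frac{1+t}{4(1-t)}. \tag{4.3}$$

The operators $\gamma(p_d(X))$ commute with the $T_i$, so they preserve symmetric Laurent polynomials. On these they act as finite sums of $q$-shifts. Their coefficients are holomorphic near $\epsilon=0$, $X=t^{-\rho}$, because $X_\alpha(t^{-\rho})\ne1$. Expanding the shifts gives
$$\gamma(p_d(X))=F_d+\epsilon\,(V_d+G_d)+O(\epsilon^2),$$
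where $F_d,G_d$ are functions and $V_d$ is a vector field, all holomorphic near $t^{-\rho}$. By induction on $s$,
$$\gamma(p_1)^s\,1=F_1^s+\epsilon\Big(s\,G_1F_1^{s-1}+\binom s2F_1^{s-2}\,V_1F_1\Big)+O(\epsilon^2).$$
Also $\gamma(p_2)\gamma(p_1)^{s-2}\,1=F_2F_1^{s-2}+O(\epsilon)$.

By theorem 2.2 (i), $F_1(t^{-\rho})$ is a non-zero multiple of $H_\square(1,t,-t^N)$. We restrict $t$ to lie outside the countable set where this vanishes for some large $N$, or where $H_\square(1,t,0)$ vanishes. Then (2.2) and (4.3) show that
$$\partial_\epsilon\log JD^N_{(s)}\big|_{\epsilon=0}=\alpha s+\beta s^2, \tag{4.4}$$
where $\alpha$ and $\beta$ depend on $t$ and $N$ but not on $s$.

Let $D_s(t,a)=q\partial_q\log H_{(s)}(q,t,a)|_{q=1}$, and put
$$R=D_s-s(2-s)D_1-\binom s2D_2 .$$
By theorem 2.2 (iii), $R$ is a rational function whose denominator is a power of $H_\square(1,t,a)$. By theorem 2.2 (i), $D_s(t,-t^N)$ differs from (4.4) by a constant independent of $t$. The combination defining $R$ annihilates $\alpha s+\beta s^2$. Hence $R(t,-t^N)$ is independent of $t$ for each large $N$.

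Letting $N\to\infty$, we see that $R(t,0)$ is independent of $t$. Applying $t\partial_t$ at $t=1$ gives (4.2). *Q.E.D.*

### 4.2 *Rectangular colors*

We can now prove the main theorem.

**Theorem 4.2.** *Let $u=1/r+1/s$. For all $r,s\ge1$,*
$$Q_{(s^r)}\Big(\frac1s,-\frac1r\Big)=rs\Big[\,4A-B+2a_2u+a_1u^2+\frac{B-v}{rs}\Big]. \tag{4.5}$$
*If $m>n\ge3$, there is an integer $s_0=s_0(m,n)$ such that $H_{(s^r)}(q,t,0)$ has a negative coefficient for all $r,s\ge s_0$. In particular, conjecture 2.3 is false.*

*Proof.* By (2.3) and proposition 4.1,
$$Q_{(s^r)}(1,0)=rs\,(As^2+a_2s+a_1),\qquad Q_{(s^r)}(0,1)=rs\,(Ar^2+a_2r+a_1).$$
Subtracting these from (3.6), we find that the coefficient of $\xi\eta$ in $Q_{(s^r)}(\xi,\eta)$ is
$$rs\,\big[(B-2A)\,rs-a_2(r+s)+v-B-2a_1\big].$$
These three coefficients give (4.5).

As $\min(r,s)\to\infty$, the bracket in (4.5) tends to $4A-B$. This is negative by proposition 3.3. The assertion now follows from proposition 2.4. *Q.E.D.*

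### 4.3 *An obstruction independent of the DAHA*

One might hope to save positivity by changing the definition of the superpolynomial. The next theorem rules this out for any definition that keeps the HOMFLY specialization and the factorizations (2.3). It does not use proposition 4.1.

We take $T(4,3)$, for which
$$H_\square(q,t)=1+qt+q^2t+q^2t^2+q^3t^3,$$
so that $v=4$. In the statement, $H_\lambda(q,q)$ is the extreme coefficient (3.2) of the colored HOMFLY polynomial.

**Theorem 4.3.** *Let $(m,n)=(4,3)$ and $s\ge1200$. There are no Laurent polynomials $G_1(q,t)$, $G_2(q,t)$ with non-negative coefficients such that*
$$G_1(q,q)\doteq H_{(s)}(q,q),\qquad G_2(q,q)\doteq H_{(s^s)}(q,q),$$
$$G_1(1,t)\doteq(1+2t+t^2+t^3)^s,\qquad G_2(q,1)\doteq G_1(q,1)^s,\qquad G_2(1,t)\doteq G_1(t^{-1},1)^s .$$

*Proof.* Suppose that they exist. By proposition 2.4, $\sqrt{Q_{G_1}}$ and $\sqrt{Q_{G_2}}$ are seminorms on $\mathbf R^2$.

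The polynomial $1+2t+t^2+t^3$ has variance $26/25<A$, so $Q_{G_1}(0,1)<sA$. By (3.10) we have $B<4.02A$ and $4<2.01^2A$. Theorem 3.2 then gives
$$Q_{G_1}(1,1)=s\,[A(s-1)^2+B(s-1)+4]<sA\,(s+1.01)^2 .$$
By the triangle inequality, $Q_{G_1}(1,0)<sA\,(s+2.01)^2$.

Next, $Q_{G_2}(1,0)=Q_{G_2}(0,1)=s\,Q_{G_1}(1,0)$. A second use of the triangle inequality gives
$$Q_{G_2}(1,1)<4s^2A\,(s+2.01)^2.$$
On the other hand, $Q_{G_2}(1,1)=s^2\,[B(s^2-1)+4]$ by theorem 3.2. Inserting (3.10), we obtain
$$\frac{29}{1875}\,s^2<17.1\,s+18 .$$
This is false for $s\ge1200$. *Q.E.D.*

The DAHA polynomials satisfy the five displayed conditions. So for $T(4,3)$, at least one of the colors $(1200)$ and $(1200^{1200})$ is an explicit counterexample to conjecture 2.3.

## 5 Discussion

We have shown that the DAHA superpolynomials of all torus knots with at least three strands have negative coefficients for all sufficiently large rectangles (theorem 4.2). We have also shown that positivity is incompatible with the expected specializations (theorem 4.3). The integral (2.1) was used twice: at $t=q$ for an arbitrary number of rows, and near $q=1$ for one row.

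The conditions in theorem 4.3 are forms of the symmetry and the refined exponential growth conjectured in [GGS] for the rectangularly colored homology of torus knots. A homology theory cannot satisfy them all if its extreme $a$-degree lies in homological degrees of a single parity.

The violation is numerically very small. As $m,n\to\infty$, the bracket in (3.11) tends to
$$\frac1{4\pi}+\frac9{16}-\frac{10}{9\sqrt3}=0.000577\ldots,$$
so the quadratic form becomes indefinite only for large diagrams. The threshold can be computed from one more piece of data, namely $A_2$. For $T(4,3)$, the quiver formula of [KRSS] predicts
$$H_{(2)}(q,1)=1+q^2+q^3+2q^4+2q^5+3q^6+2q^7+4q^8+3q^9+3q^{10}+2q^{11}+q^{12}.$$
Granting this, (4.5) becomes
$$Q_{(s^s)}(1,-1)=\frac{s^2\,(1140s-811-29s^2)}{1875},$$
which is negative for $s\ge39$. We have not derived this two-box polynomial from the DAHA, and the theorems above do not depend on it.

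Three questions remain open. First, our argument does not locate a negative coefficient, and much smaller counterexamples may exist. Second, it gives no counterexample for two-strand knots; for the trefoil, $B-4A=-1/96$ has the opposite sign. Third, it does not decide the case where one side of the rectangle is small. It would be interesting to know whether positivity survives for $T(m,2)$ with all rectangles, and for all torus knots with two-row rectangles.
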